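\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\St}{\mathfrak S}
\newcommand{\n}{\mathbf n}

\begin{document}

\title{Concentration on Minimal Surfaces for a Singularly Perturbed Neumann Problem:
a Short Proof When a Normal Curvature of the Boundary Vanishes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^3$ be a smooth bounded domain, and let $\Gamma$ be a non-degenerate
minimal surface meeting $\partial\Omega$ orthogonally. The main theorem of Guo and Yang
states that, for $p>1$ and a sequence $\ve\to0$, the Neumann problem for
$\ve^2\Delta u-u+u^p=0$ has positive solutions concentrating on $\Gamma$. We give a short
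proof under one additional hypothesis: along $\partial\Gamma$, the normal curvature of
$\partial\Omega$ in the direction perpendicular to $\Gamma$ is zero. The proof uses no
boundary layers and only one contraction. We do not prove the theorem without this
hypothesis. An appendix describes the resonant wave that appears when it fails, and a step
of the original argument that does not account for this wave.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a smooth bounded domain with inward unit normal $\n$, and let
$p>1$. For small $\ve>0$ we study
\begin{equation}\label{P}
\ve^2\Delta u-u+u^p=0,\quad u>0\quad\text{in }\Omega,\qquad
\partial_\n u=0\quad\text{on }\partial\Omega .
\end{equation}

\subsection{Background and assumptions}

Solutions of \eqref{P} concentrating at points go back to Lin, Ni and Takagi
\cite{LNT,NT}. Ni \cite{Ni} conjectured that concentration sets of positive dimension also
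occur. Malchiodi and Montenegro \cite{MM} found solutions concentrating on $\partial\Omega$,
and Mahmoudi and Malchiodi \cite{MaM} treated its minimal submanifolds. In planar domains,
Wei and Yang \cite{WY} obtained concentration on a segment crossing the domain. The work
closest to ours is that of Guo and Yang \cite{GY}, who consider surfaces satisfying the
following two assumptions.

\medskip\noindent
\textbf{(A1)} $\Gamma\subset\overline\Omega$ is a smooth compact embedded minimal surface
with unit normal $\nu$. It satisfies $\Gamma\cap\partial\Omega=\partial\Gamma$ and meets
$\partial\Omega$ orthogonally.

\medskip\noindent
Write $a=k_1^2+k_2^2$, where $k_1,k_2$ are the principal curvatures of $\Gamma$. On
$\partial\Gamma$ put $\tau=\n$ and $I=-\langle\partial_\nu\n,\nu\rangle$.

\medskip\noindent
\textbf{(A2)} The only solution of $\Delta^\Gamma f+af=0$ in $\Gamma$ with
$\partial_\tau f+If=0$ on $\partial\Gamma$ is $f=0$.

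\medskip\noindent
We add a third assumption, which is \emph{not} made in \cite{GY}.

\medskip\noindent
\textbf{(A3)} $I\equiv0$ on $\partial\Gamma$.

\medskip\noindent
For an example, let $\Gamma$ be a small geodesic disk in a catenoid, and obtain $\Omega$ by
rounding the edges of a thin slab $\{y+r\nu(y):y\in\Gamma,\ |r|<r_1\}$. Then (A1) and (A3)
hold. So does (A2), since the first Neumann eigenvalue of $-\Delta^\Gamma-a$ is negative and
the second is positive.

\subsection{The profile function $w$}

Let $w$ be the positive even solution of $w''-w+w^p=0$ on $\R$ that vanishes at infinity. It
is comparable to $e^{-|x|}$. The operator $\mathcal L=-\partial_x^2+1-pw^{p-1}$ satisfies
\[
\mathcal LZ=-\lambda_0Z,\qquad \mathcal Lw'=0,\qquad \lambda_0=\tfrac14(p-1)(p+3),
\]
where $Z$ is the positive multiple of $w^{(p+1)/2}$ with $\int Z^2=1$. By Sturm's theory
these are the first two eigenfunctions. Hence
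\begin{equation}\label{coer}
\int_\R \psi'^2+(1-pw^{p-1})\psi^2\ \ge\ c\|\psi\|_{H^1(\R)}^2
\qquad\text{if }\int_\R\psi Z=\int_\R\psi w'=0 .
\end{equation}
Since $\mathcal L$ is invertible on even functions, there is an even $w_1$ with
\begin{equation}\label{w1}
\mathcal Lw_1=-xw',\qquad |w_1|+|w_1'|+|w_1''|\le C(1+x^2)\,w .
\end{equation}
The bound follows by variation of constants.

\subsection{Main Theorem}

\begin{thm}\label{main}
Assume (A1), (A2) and (A3), and let $d=\operatorname{dist}(\cdot,\Gamma)$. There are
constants $C,c_0>0$ and a sequence $\ve_l\to0$ such that, for $\ve=\ve_l$, problem
\eqref{P} has a solution $u_\ve$ with
\[
\bigl|u_\ve-w(d/\ve)\bigr|\le C\ve,\qquad u_\ve\le Ce^{-c_0d/\ve}\qquad\text{in }\Omega .
\]
\end{thm}

This is the conclusion of \cite[Theorem 1.1]{GY}, with $\Gamma$ itself as the concentration
surface. The factor $C$ in the decay estimate is omitted there, but it is needed because
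$w(0)>1$.

\emph{Because of (A3), Theorem \ref{main} falls short of the full statement in
\cite{GY}.} We have no proof for $I\not\equiv0$. In that case the argument of \cite{GY}
also appears to have a gap, which we describe in Appendix \ref{app}.

The main difficulty is resonance. On functions $e(y)Z(x)$, where $y\in\Gamma$ and $x$ is the
stretched normal variable, the linearized operator acts like
$-\ve^2\Delta^\Gamma-\lambda_0$. Weyl's law only provides values of $\ve$ for which the
inverse has norm $O(\ve^{-2})$. Guo and Yang compensate with a recursive inner expansion and
three boundary layers. They then solve a projected problem and a nonlocal system for two
unknown functions on $\Gamma$.

We use instead an approximation with a single correction term. By parity, the resonant part
of its error is $O(\ve^{7/2})$. Averaging over $\ve$ shows that solving for this particular
error costs a factor $\ve^{-1}$ rather than $\ve^{-2}$. As a result the first iterate is
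$O(\ve^{9/4})$ in $L^4$, while the inverse has norm $O(\ve^{-13/6})$ from $L^2$ to $L^4$.
Since $9/4>13/6$, the contraction principle applies.

Several ideas are borrowed. The coordinates are a variant of those of Sakamoto \cite{Sa},
also used in \cite{GY}. The splitting along $w'$ and $Z$ and the passage to a strip follow
del Pino, Kowalczyk and Wei \cite{DKW}. Finding spectral gaps by Weyl's law follows
\cite{MM}. The exponential weights are Agmon's, and the averaging is an elementary form of
spectral averaging.

Besides standard elliptic theory, we use two facts about the Neumann eigenvalues $\mu_j$ of
$-\Delta^\Gamma$. The first is Weyl's law,
$\#\{j:\mu_j\le\mu\}=\frac{|\Gamma|}{4\pi}\mu+o(\mu)$. The second is the case $q=4$ of the
estimate of Smith and Sogge \cite[(1.4)]{SS}, which holds on every smooth compact surface
with boundary. If $\Pi_i$ is the orthogonal projection onto the eigenfunctions with
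$\sqrt{\mu_j}\in[i-1,i)$, then
\begin{equation}\label{SS}
\|\Pi_ie\|_{L^4(\Gamma)}\le C\,i^{1/6}\|\Pi_ie\|_{L^2(\Gamma)},\qquad i=1,2,\dots
\end{equation}
No result of \cite{GY} is used.

Sections \ref{s2} and \ref{s3} introduce the coordinates and the approximate solution.
Section \ref{s4} treats the linear problem on a strip, and Section \ref{s5} transfers the
estimate to $\Omega$. Section \ref{s6} proves Theorem \ref{main}.

\section{Local Formulation of the Problem}\label{s2}

\subsection{Geometric notions}

Extend $\Gamma$ smoothly a little beyond its boundary, and let $(Y,r)\mapsto Y+r\nu(Y)$ be
Fermi coordinates. Near $\partial\Gamma$ write $Y=(\vartheta,\rho)$, where
$\vartheta\in\partial\Gamma$ and $\rho$ is the signed distance to $\partial\Gamma$ in the
surface, positive in $\Gamma$. There $\overline\Omega$ has the form
$\{\rho\ge b(\vartheta,r)\}$.

Orthogonality gives $b=b_r=0$ at $r=0$. For fixed $\vartheta$, the curve
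$\rho=b(\vartheta,r)$ lies in $\partial\Omega$, and at $r=0$ it has velocity $\nu$ and
acceleration $b_{rr}\n$. Thus $b_{rr}(\vartheta,0)=I$, and (A3) says that $b=O(r^3)$.

Let $\zeta_0(\rho)$ be a cut-off function for a collar of $\partial\Gamma$, equal to $1$
near $\rho=0$. For $y\in\Gamma$ define
\[
Y(y,r)=\bigl(\vartheta,\ \rho+\zeta_0(\rho)\,b(\vartheta,r)\bigr)
\quad\text{if $y=(\vartheta,\rho)$ lies in the collar},
\]
and $Y(y,r)=y$ otherwise. For small $|r|$, the pair $(y,r)$ is a coordinate system on a
neighborhood of $\Gamma$ in $\overline\Omega$. In it, $\partial\Omega$ is the set
$\{y\in\partial\Gamma\}$.

Let $g$ be the metric of $\Gamma$. Since $Y=y+O(r^3)$,
\[
|\nabla r|=1,\qquad \nabla r\cdot\nabla y^i=O(r^2),\qquad
\nabla y^i\cdot\nabla y^j=g^{ij}+O(r).
\]
In particular $\partial_\n r=\beta(y)r^2+O(r^3)$ on $\partial\Omega$, for a smooth function
$\beta$ on $\partial\Gamma$. The volume density in Fermi coordinates is
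$(1-rk_1)(1-rk_2)$. At $Y(y,r)$, minimality gives $k_1+k_2=O(r^3)$ and
$k_1k_2=-a(y)/2+O(r^3)$. Hence the volume element is $J\,dy\,dr$, and
\[
J=1-\tfrac12ar^2+O(r^3),\qquad \Delta r=-ar+O(r^3).
\]

By (A2), (A3) and the Fredholm alternative, there is $h\in C^\infty(\Gamma)$ with
\[
\Delta^\Gamma h+ah=0\ \text{ in }\Gamma,\qquad
\partial_\tau h=m_0\beta\ \text{ on }\partial\Gamma,\qquad
m_0=\frac{\int x^2w'^2}{\int w'^2}.
\]
We replace $r$ by the coordinate $s=r-\ve^2h(y)$, and put $t=|s|+\ve$.

\begin{lem}\label{geo}
In the coordinates $(y,s)$, the inverse metric $G$ and the volume density satisfy
\begin{equation}\label{metric}
\begin{gathered}
G^{ss}=1+O(t^4),\qquad G^{si}=O(t^2),\qquad G^{ij}=g^{ij}+sM^{ij}(y)+O(t^2),\\
J=1-\tfrac12as^2+O(t^3),
\end{gathered}
\end{equation}
for a smooth symmetric tensor $M$. The area element of $\partial\Omega$ is
$J_\partial\,dy\,ds$ with $J_\partial=1+O(t)$, and
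\begin{equation}\label{s}
\Delta s=-as+O(t^3),\qquad \partial_\n s=\beta\,(s^2-m_0\ve^2)+O(t^3).
\end{equation}
All these quantities are smooth functions of $(y,s,\ve^2)$.
\end{lem}

\begin{proof}
Substitute $r=s+\ve^2h$ and $\nabla s=\nabla r-\ve^2\nabla h$ in the formulas above. For
\eqref{s}, use also $\Delta h=\Delta^\Gamma h+O(r)$, $\partial_\n h=\partial_\tau h+O(r)$
and the equations defining $h$.
\end{proof}

\subsection{Scaling and norms}

We fix a small $r_0>0$ and then take $\ve$ small. Constants are independent of $\ve$. Let
$\chi(s)\in[0,1]$ be smooth, equal to $1$ for $|s|\le r_0$ and to $0$ for $|s|\ge2r_0$.
Points outside the coordinate neighborhood are regarded as having $|s|>2r_0$. Put
\[
x=s/\ve,\qquad D=\ve\nabla_y,\qquad \St=\Gamma\times\R,\qquad
\omega=\exp\bigl(-\min\{|s|,r_0\}/\ve\bigr).
\]

On $\Omega$ we use the measure $dm$ equal to $\ve^{-1}$ times Lebesgue measure, so that
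$dm=J\,dy\,dx$ near $\Gamma$. On $\St$ we use $dy\,dx$. In both cases $\|\cdot\|_q$ is the
$L^q$ norm, and
\[
\|\phi\|_H^2=\int_\Omega(\ve^2|\nabla\phi|^2+\phi^2)\,dm
\qquad\text{or}\qquad
\|\phi\|_H^2=\int_\St|D\phi|^2+\phi_x^2+\phi^2 .
\]
On $\partial\Omega$ we use the usual area $d\sigma$. The Sobolev and trace inequalities hold
uniformly on $(\Gamma/\ve)\times\R$ and on $\Omega/\ve$. After rescaling they read
\begin{equation}\label{sob}
\|\phi\|_4\le C\ve^{-1/2}\|\phi\|_H,\qquad
\ve\int_{\partial\St}\phi^2\le C\|\phi\|_H^2,\qquad
\int_{\partial\Omega}\phi^2\,d\sigma\le C\|\phi\|_H^2 .
\end{equation}
For each $\gamma>0$ we also have $\int_\Omega\omega^\gamma dm\le C$ and
$\int_{\partial\Omega}\omega^\gamma d\sigma\le C\ve$.

\section{The Approximate Solution}\label{s3}

Let $U_0=w(x)+\ve^2a(y)w_1(x)$, and define
\[
U=\chi U_0+e^{-r_0/\ve},\qquad
V=\chi\bigl(pw^{p-1}+\ve^2p(p-1)a\,w^{p-2}w_1\bigr).
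\]
The added constant keeps $U$ positive, which is convenient when $p<2$. For $|s|\le2r_0$,
\eqref{w1} gives $|\ve^2aw_1|\le C(\ve^2+s^2)w\le w/2$. Therefore
\begin{equation}\label{UV}
C^{-1}\omega\le U\le C\omega,\qquad |pU^{p-1}-V|\le C\ve^4\qquad\text{in }\Omega .
\end{equation}
Write $S(U)=\ve^2\Delta U-U+U^p$.

\begin{lem}\label{err}
For $|s|\le r_0$,
\begin{align*}
S(U)&=\ve^4R_4+O(\ve^5\omega^{3/4})&&\text{in }\Omega,\\
J_\partial\,\ve\partial_\n U&=\ve^2R_2+\ve^3R_3+O(\ve^4\omega^{3/4})
&&\text{on }\partial\Omega .
\end{align*}
The functions $R_k(y,x)$ do not depend on $\ve$ and are $O(e^{-3|x|/4})$. Moreover
$R_2=\beta\,(x^2-m_0)w'$, and $R_3,R_4$ are even in $x$. For $|s|\ge r_0$, both $S(U)$ and
$\ve\partial_\n U$ are $O(\ve^5\omega^{3/4})$.
\end{lem}

\begin{proof}
The effect of the added constant, and every term in the region $|s|\ge r_0$, is
$O(e^{-r_0/\ve})=O(\ve^5\omega^{3/4})$. So it suffices to consider $U_0$ for $|s|\le r_0$.
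We have
\begin{align*}
\ve^2\Delta U_0&=G^{ss}\partial_x^2U_0+\ve(\Delta s)\partial_xU_0
 +2\ve^3G^{si}(\partial_ia)w_1'+\ve^4(\Delta a)w_1,\\
\ve\partial_\n U_0&=(\partial_\n s)\partial_xU_0+\ve^3(\partial_\n a)w_1,
\end{align*}
and $U_0^p=w^p(1+\ve^2aw_1/w)^p$. Put $s=\ve x$ and expand in $\ve$ with $(y,x)$ fixed. The
Taylor coefficients, and the remainders divided by the corresponding power of $\ve$, are
bounded by $e^{-|x|}$ times a polynomial in $|x|$. Lemma \ref{geo} gives
\begin{align*}
S(U_0)&=-\ve^2a\,(\mathcal Lw_1+xw')+O(\ve^4),\\
J_\partial\,\ve\partial_\n U_0&=\ve^2\beta(x^2-m_0)w'+O(\ve^3).
\end{align*}
The $\ve^2$ term in the first line vanishes by \eqref{w1}.

Finally, the substitution $(\ve,x)\mapsto(-\ve,-x)$ fixes $s$ and $\ve^2$. Since $w$ and
$w_1$ are even, it leaves $S(U_0)$ unchanged and reverses the sign of
$J_\partial\,\ve\partial_\n U_0$. Hence $R_4$ and $R_3$ are even.
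\end{proof}

We collect the leading errors in the following functional on $H^1(\St)$:
\[
\ell_\ve(\varphi)=\ve^4\int_\St R_4\varphi
+\ve\int_{\partial\St}(\ve^2R_2+\ve^3R_3)\varphi .
\]
The function $R_2$ is odd, and $\int R_2w'\,dx=0$ by the choice of $m_0$. So for functions
$f,e$ on $\Gamma$, parity and \eqref{sob} give
\begin{equation}\label{ell}
\ell_\ve(fw')=0,\qquad |\ell_\ve(eZ)|\le C\ve^{7/2}\|eZ\|_H,\qquad
|\ell_\ve(\varphi)|\le C\ve^{5/2}\|\varphi\|_H .
\end{equation}
The same holds for $\ve\partial_\ve\ell_\ve$.

\section{The Invertibility of the Linear Operator on the Strip}\label{s4}

Extend $G^{ss},G^{si},G^{ij},J$ to $\St$ by using $\chi$ to interpolate between them and
$1,0,g^{ij},1$. They are unchanged for $|s|\le r_0$, and \eqref{metric} now holds for all
$s$. Define the symmetric form
\[
Q(\phi,\varphi)=\int_\St\Bigl[G^{ss}\phi_x\varphi_x
+G^{si}(\phi_xD_i\varphi+\varphi_xD_i\phi)+G^{ij}D_i\phi D_j\varphi
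+(1-V)\phi\varphi\Bigr]J .
\]
For $|s|\le r_0$ this is the Neumann form of $L=-\ve^2\Delta+1-V$ with respect to $dm$.

\begin{prop}\label{strip}
There is a sequence $\ve_l\to0$ for which the following holds. If $\theta\in\{0,1\}$ and
$\phi\in H^1(\St)$ satisfies $Q(\phi,\cdot)=\theta\ell_\ve+\ell$ with
$\ell\in H^1(\St)^*$, then
\[
\|\phi\|_4\le C\bigl(\theta\ve^{9/4}+\ve^{-13/6}\|\ell\|_{H^*}\bigr).
\]
\end{prop}

\subsection{Projections against $w'$ and $Z$}

Every $\phi\in H^1(\St)$ is uniquely a sum $eZ+fw'+\psi$ with $e,f\in H^1(\Gamma)$ and
$\psi\in H_\perp$. Here $H_\perp$ consists of the functions that are orthogonal in $x$ to
$Z$ and $w'$ for almost every $y$. Let $X=H^1(\Gamma)$ and $H_0=\{fw'+\psi\}$, with norms
\[
\|e\|_X^2=\int_\Gamma|De|^2+e^2,\qquad
\|fw'+\psi\|_0^2=\ve^2\|f\|_{H^1(\Gamma)}^2+\|\psi\|_H^2 .
\]
The norms depend on $\ve$, but the spaces do not. By \eqref{sob} and the embedding
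$H^1(\Gamma)\subset L^4(\Gamma)$,
\begin{equation}\label{H0}
\|\varphi\|_H+\|\varphi\|_4\le C\ve^{-1}\|\varphi\|_0\qquad(\varphi\in H_0).
\end{equation}

The three summands are orthogonal for the form
\[
Q_0(\phi,\varphi)=\int_\St D\phi\cdot D\varphi+\phi_x\varphi_x+(1-pw^{p-1})\phi\varphi .
\]
Define $P:H_0\to H_0^*$ and $\mathcal C:X\to H_0^*$ by $P\varphi=Q(\varphi,\cdot)$ and
$\mathcal Ce=Q(eZ,\cdot)$.

\begin{lem}\label{blocks}
The form $Q$ is uniformly coercive on $H_\perp$. The operator $P$ is invertible, and
\[
\|P^{-1}\|\le C,\qquad \|\mathcal C\|\le C\ve,\qquad
|(Q-Q_0)(eZ,\tilde eZ)|\le C\ve^2\|e\|_X\|\tilde e\|_X .
\]
These three bounds also hold for $\ve\partial_\ve P^{-1}$, $\ve\partial_\ve\mathcal C$ and
$\ve\partial_\ve(Q-Q_0)$, respectively.
\end{lem}

\begin{proof}
The coefficients of $Q-Q_0$ are bounded by $Cr_0+o(1)$, with $C$ independent of $r_0$. So
for small $r_0$, coercivity on $H_\perp$ follows from \eqref{coer}.

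Let $\phi$ be $fw'$ or $eZ$. By \eqref{metric},
\begin{equation}\label{exp}
(Q-Q_0)(\phi,\varphi)=\ve\int_\St xM^{ij}D_i\phi D_j\varphi-\ve^2Q_2(\phi,\varphi)
+\mathcal R(\phi,\varphi),
\end{equation}
where
\begin{align*}
Q_2&=\int_\St a\Bigl[\tfrac{x^2}2\bigl(\phi_x\varphi_x+(1-pw^{p-1})\phi\varphi\bigr)
+p(p-1)w^{p-2}w_1\phi\varphi\Bigr],\\
|\mathcal R|&\le C\int_\St(1+|x|)^3\Bigl[\ve^2\bigl(|D\phi||D\varphi|+|D\phi||\varphi_x|
+|\phi_x||D\varphi|\bigr)+\ve^3\bigl(|\phi_x\varphi_x|+|\phi\varphi|\bigr)\Bigr].
\end{align*}
The exponential decay of $w'$ and $Z$ absorbs the powers of $x$. Since
$D(fw')=\ve w'\nabla f$, we obtain
\begin{equation}\label{cross}
\begin{aligned}
|(Q-Q_0)(fw',\varphi)|&\le C\ve^2\|f\|_{H^1}\|\varphi\|_H,\\
|(Q-Q_0)(eZ,\varphi)|&\le C\ve\|e\|_X\|\varphi\|_H .
\end{aligned}
\end{equation}
The first line with $\varphi=eZ$ and the second with $\varphi\in H_\perp$ give
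$\|\mathcal C\|\le C\ve$. On the pair $(eZ,\tilde eZ)$ the first term of \eqref{exp}
vanishes, because $\int xZ^2=0$. This proves the third bound.

Next we compute $Q_2(fw',\tilde fw')$. Integration by parts and $\mathcal Lw'=0$ give
\[
\int_\R\tfrac{x^2}2\bigl(w''^2+(1-pw^{p-1})w'^2\bigr)=-\int_\R xw'w''.
\]
Differentiating the equation in \eqref{w1} and testing it with $w'$ gives
\[
\int_\R p(p-1)w^{p-2}w_1w'^2=\int_\R w'^2+\int_\R xw'w''.
\]
The sum of these two integrals is $\int w'^2$. Hence
\[
Q(fw',\tilde fw')=\ve^2\Bigl(\int_\R w'^2\Bigr)\int_\Gamma
\bigl(\nabla f\cdot\nabla\tilde f-af\tilde f\bigr)
+O\bigl(\ve^3\|f\|_{H^1}\|\tilde f\|_{H^1}\bigr).
\]
By (A2) and (A3), the integral over $\Gamma$ defines an isomorphism of $H^1(\Gamma)$ onto
its dual. Thus, in the norm $\|\cdot\|_0$, both diagonal blocks of $P$ are bounded and have
bounded inverses. The off-diagonal blocks are $O(\ve)$ by \eqref{cross}. It follows that
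$\|P^{-1}\|\le C$.

For the derivatives, note that $\ve\partial_\ve$ acts on a smooth coefficient
$c(y,\ve x,\ve^2)$ as $s\partial_s+\ve\partial_\ve$. This preserves the order of vanishing
at $t=0$. It also preserves boundedness, since the coefficients are independent of $s$ and
$\ve$ for $|s|\ge2r_0$. Hence $\ve\partial_\ve Q$ is bounded in the norm $\|\cdot\|_H$, and
$\ve\partial_\ve\mathcal R$ obeys the same bound as $\mathcal R$. The two explicit terms of
\eqref{exp} are multiplied by $3$ and $2$. The form
$\ve\partial_\ve Q_0=2\int D\phi\cdot D\varphi$ is block diagonal and bounded on $H_0$. The
estimates above therefore apply again, and they also give $\|\ve\partial_\ve P\|\le C$. We
conclude by $\partial_\ve P^{-1}=-P^{-1}(\partial_\ve P)P^{-1}$.
\end{proof}

We can now eliminate $H_0$. For $\phi=eZ+\varphi$ with $\varphi\in H_0$, the equation
$Q(\phi,\cdot)=\ell$ is equivalent to
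\begin{equation}\label{red}
\varphi=P^{-1}(\ell-\mathcal Ce),\qquad \ve^2T_\ve e=\hat\ell .
\end{equation}
Here $T_\ve=-\Delta^\Gamma-\lambda_0\ve^{-2}+B_\ve:X\to X^*$, the Laplacian is taken in the
weak Neumann sense, and
\begin{align*}
\ve^2B_\ve(e,\tilde e)&=(Q-Q_0)(eZ,\tilde eZ)
-\langle\mathcal C\tilde e,P^{-1}\mathcal Ce\rangle,\\
\hat\ell(\tilde e)&=\ell(\tilde eZ)-\langle\mathcal C\tilde e,P^{-1}\ell\rangle .
\end{align*}
The form $B_\ve$ is symmetric. By \eqref{ell}, the norm of $\ell_\ve$ in $H_0^*$ is
$O(\ve^{5/2})$. Put $F_\ve=\ve^{-7/2}\hat\ell_\ve$. Lemma \ref{blocks} and \eqref{ell} give
\begin{equation}\label{BF}
\|B_\ve\|+\|\ve\partial_\ve B_\ve\|\le C,\qquad
\|F_\ve\|_{X^*}+\|\ve\partial_\ve F_\ve\|_{X^*}\le C .
\end{equation}

\subsection{The choice of $\ve$}

\begin{lem}\label{choice}
There is a sequence $\ve_l\to0$ along which $T_\ve$ is invertible and
\begin{align}
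\|T_\ve^{-1}F\|_X+\ve^{1/6}\|T_\ve^{-1}F\|_{L^4(\Gamma)}&\le C\|F\|_{X^*}
\qquad(F\in X^*),\label{T1}\\
\|T_\ve^{-1}F_\ve\|_X+\ve^{1/6}\|T_\ve^{-1}F_\ve\|_{L^4(\Gamma)}&\le C\ve .\label{T2}
\end{align}
\end{lem}

\begin{proof}
\textbf{Step 1: spectral gaps.}
We use $\Lambda=\lambda_0\ve^{-2}$ as the parameter. Let it range over
$K=[\Lambda_*,(1+\delta)\Lambda_*]$, where $\delta\in(0,\frac12)$ and
$\Lambda_*=\lambda_0\ve_*^{-2}$ is large. Until $\delta$ is fixed, no constant depends on
it. By \eqref{BF}, $\|B_\ve-B_{\ve_*}\|\le C\delta$ on $K$.

The form $\int|\nabla e|^2+B_{\ve_*}(e,e)$ differs from $\int|\nabla e|^2$ by at most
$C\int(\ve_*^2|\nabla e|^2+e^2)$. So it has an $L^2$-orthonormal basis of eigenfunctions
$\xi_j$. By the min-max principle, its eigenvalues satisfy
$|\Lambda_j-\mu_j|\le C(1+\ve_*^2\mu_j)$. With $n_j=1+\ve_*^2\Lambda_j\ge\frac12$, we have
\[
\Bigl\|\sum_je_j\xi_j\Bigr\|_X^2\asymp\sum_jn_je_j^2,\qquad
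\|F\|_{X^*}^2\asymp\sum_j\frac{F(\xi_j)^2}{n_j}.
\]

Put $C_1=1+|\Gamma|$. By Weyl's law, if $\Lambda_*$ is large in terms of $\delta$, at most
$C_1|K|$ of the $\Lambda_j$ lie within distance $1$ of $K$. Let $K'$ be the set of
$\Lambda\in K$ at distance at least $1/(4C_1)$ from every $\Lambda_j$. Then
$|K'|\ge|K|/2$, and for every $j$,
\begin{equation}\label{av}
\sup_{\Lambda\in K'}\frac{n_j^2}{(\Lambda_j-\Lambda)^2}\le C,\qquad
\int_{K'}\frac{n_j^2}{(\Lambda_j-\Lambda)^2}\,d\Lambda\le C .
\end{equation}
Indeed, if $\Lambda_j\le3\Lambda_*$ then $n_j\le C$, and otherwise
$n_j/(\Lambda_j-\Lambda)\le C/\Lambda_*$.

For $\Lambda\in K'$ the operator $T^0_\ve=-\Delta^\Gamma-\Lambda+B_{\ve_*}$ is therefore
invertible, with
\begin{equation}\label{T0}
\|(T^0_\ve)^{-1}F\|_X^2\asymp
\sum_j\frac{n_j^2}{(\Lambda_j-\Lambda)^2}\,\frac{F(\xi_j)^2}{n_j}\le C\|F\|_{X^*}^2 .
\end{equation}
Now fix $\delta$ so small that $\|(T^0_\ve)^{-1}(B_\ve-B_{\ve_*})\|\le\frac12$. Then
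$T_\ve$ is invertible for $\Lambda\in K'$, and
$\|T_\ve^{-1}F\|_X\le2\|(T^0_\ve)^{-1}F\|_X$.

\smallskip\noindent
\textbf{Step 2: averaging.}
Let $\bar F_j=\max_{\Lambda\in K}|F_\ve(\xi_j)|$. Then
\[
\bar F_j^2\le2F_{\ve_*}(\xi_j)^2
+2|K|\int_K\bigl(\partial_\Lambda F_\ve(\xi_j)\bigr)^2d\Lambda .
\]
By \eqref{BF}, $\|\partial_\Lambda F_\ve\|_{X^*}\le C/\Lambda_*$, so
$\sum_j\bar F_j^2/n_j\le C$. Integrating the sum in \eqref{T0} and using \eqref{av}, we find
\[
\int_{K'}\|T_\ve^{-1}F_\ve\|_X^2\,d\Lambda\le C .
\]
Since $|K'|\ge\delta\Lambda_*/2$, some $\Lambda\in K'$ satisfies
$\|T_\ve^{-1}F_\ve\|_X\le C\ve$. Letting $\Lambda_*\to\infty$ produces the sequence,
together with both bounds in the norm of $X$.

\smallskip\noindent
\textbf{Step 3: the $L^4$ bounds.}
This is the usual passage from spectral clusters to approximate eigenfunctions. Let
$T_\ve e=F$ and $k=\sqrt{\lambda_0}/\ve$. Uniformly in $\mu\ge0$,
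\[
\frac{\ve^2(\mu-k^2)^2}{1+\ve^2\mu}\asymp(\sqrt\mu-k)^2 .
\]
Expanding $e$ in Neumann eigenfunctions, we deduce that
\begin{align*}
\sum_i(1+|i-k|)^2\|\Pi_ie\|_{L^2}^2
&\le C\bigl(\|e\|_{L^2}^2+\ve^2\|(\Delta^\Gamma+k^2)e\|_{X^*}^2\bigr)\\
&\le C\bigl(\|e\|_X^2+\ve^2\|F\|_{X^*}^2\bigr).
\end{align*}
Also $\sum_ii^{1/3}(1+|i-k|)^{-2}\le Ck^{1/3}$. By \eqref{SS} and the Cauchy--Schwarz
inequality,
\[
\|e\|_{L^4}\le C\sum_ii^{1/6}\|\Pi_ie\|_{L^2}
\le C\ve^{-1/6}\bigl(\|e\|_X+\ve\|F\|_{X^*}\bigr).
\]
This completes the proof of \eqref{T1} and \eqref{T2}.
\end{proof}

From now on $\ve$ belongs to this sequence.

\subsection{Proof of Proposition \ref{strip}}

By \eqref{red} and Lemma \ref{choice}, the form $Q$ is invertible. So we may treat the two
right-hand sides $\ell$ and $\ell_\ve$ separately.

\smallskip\noindent
\textbf{A general right-hand side $\ell$.}
Normalize $\|\ell\|_{H^*}=1$. By \eqref{H0}, $\|\ell\|_{H_0^*}\le C\ve^{-1}$, and hence
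$\|\hat\ell\|_{X^*}\le C$. Now \eqref{red} and \eqref{T1} give
\[
\|e\|_X\le C\ve^{-2},\qquad \|eZ\|_4\le C\ve^{-13/6},\qquad \|\varphi\|_0\le C\ve^{-1}.
\]
By \eqref{H0}, $\|\varphi\|_4\le C\ve^{-2}$. Thus $\|\phi\|_4\le C\ve^{-13/6}$.

\smallskip\noindent
\textbf{The right-hand side $\ell_\ve$.}
Here $e=\ve^{3/2}T_\ve^{-1}F_\ve$, so \eqref{T2} gives
\[
\|e\|_X\le C\ve^{5/2},\qquad \|eZ\|_4\le C\ve^{7/3}.
\]
Let $\psi_0\in H_\perp$ solve $Q(\psi_0,\cdot)=\ell_\ve$ on $H_\perp$. By coercivity,
$\|\psi_0\|_H\le C\ve^{5/2}$. The functional $\ell_\ve-P\psi_0$ vanishes on $H_\perp$, and
at $fw'$ it equals $-Q(\psi_0,fw')$. By \eqref{cross}, its norm in $H_0^*$ is
$O(\ve^{7/2})$. Since
\[
\varphi-\psi_0=P^{-1}(\ell_\ve-P\psi_0-\mathcal Ce),
\]
we get $\|\varphi-\psi_0\|_0\le C\ve^{7/2}$, and so
$\|\varphi-\psi_0\|_4\le C\ve^{5/2}$.

It remains to show that $\|\psi_0\|_4\le C\ve^{9/4}$. For $y_0\in\Gamma$ and a small fixed
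$\kappa>0$, let $\zeta(y)=e^{-\kappa|y-y_0|/\ve}$. Multiplication by $\zeta$ preserves
$H_\perp$, so
\[
Q(\zeta\psi_0,\zeta\psi_0)=\ell_\ve(\zeta^2\psi_0)
+\int_\St G^{ij}D_i\zeta D_j\zeta\,\psi_0^2J .
\]
The last term is at most $C\kappa^2\|\zeta\psi_0\|_2^2$. Since
$\int_{\partial\Gamma}\zeta^2\le C\ve$, the trace inequality gives
$|\ell_\ve(\zeta^2\psi_0)|\le C\ve^3\|\zeta\psi_0\|_H$. By coercivity,
$\|\zeta\psi_0\|_H\le C\ve^3$, uniformly in $y_0$.

Take a partition of unity $\{\zeta_i\}$ on $\Gamma$ with bounded overlap, with supports of
diameter at most $\ve$, and with $|D\zeta_i|\le C$. Choosing $y_0$ in the support of
$\zeta_i$ shows that $\|\zeta_i\psi_0\|_H\le C\ve^3$. By \eqref{sob},
\[
\|\psi_0\|_4^4\le C\ve^{-2}\sum_i\|\zeta_i\psi_0\|_H^4
\le C\ve^{4}\sum_i\|\zeta_i\psi_0\|_H^2\le C\ve^4\|\psi_0\|_H^2\le C\ve^9 .
\]
This proves the proposition. \qed

\section{The Gluing Procedure}\label{s5}

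For functions on $\Omega$ put $\|\phi\|_*=\|\omega^{-1/2}\phi\|_4$.

\begin{prop}\label{lin}
Let $E\in L^4(\Omega)$ and $\theta\in\{0,1\}$. The problem
\begin{equation}\label{linP}
L\phi=E+\theta S(U)\ \text{ in }\Omega,\qquad
\partial_\n\phi=-\theta\,\partial_\n U\ \text{ on }\partial\Omega
\end{equation}
has a unique weak solution, and
\[
\|\phi\|_*\le C_0\bigl(\theta\ve^{9/4}+\|E\|_*+\ve^{-13/6}\|E\|_2\bigr).
\]
\end{prop}

\begin{proof}
By the Fredholm alternative it suffices to prove the estimate for a given solution $\phi$.
Such a solution is bounded, by elliptic regularity. For all $\varphi\in H^1(\Omega)$ it
satisfies
\begin{multline}\label{weak}
Q_\Omega(\phi,\varphi):=\int_\Omega\bigl(\ve^2\nabla\phi\cdot\nabla\varphi
+(1-V)\phi\varphi\bigr)dm\\
=\int_\Omega\bigl(E+\theta S(U)\bigr)\varphi\,dm
+\theta\int_{\partial\Omega}(\ve\partial_\n U)\varphi\,d\sigma .
\end{multline}
Put $v=\omega^{-1/2}\phi$ and $\chi_1(s)=\chi(2s)$.

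\smallskip\noindent
\textbf{Step 1: a weighted estimate.}
The vector field $\mathbf k=\ve\nabla\log\omega^{-1/2}$ satisfies
$|\mathbf k|^2\le\frac13$. For $q=2$ and $q=4$, take $\varphi=\omega^{-1/2}v^{q-1}$ in
\eqref{weak}. The integrand on the left is
\begin{multline*}
v^{q-2}\Bigl[(q-1)|\ve\nabla v|^2-(q-2)v\,\mathbf k\cdot\ve\nabla v
+(1-|\mathbf k|^2-V)v^2\Bigr]\\
\ge v^{q-2}|\ve\nabla v|^2+\bigl(\tfrac13-V\bigr)v^q .
\end{multline*}
We have $V\le\frac16$ outside a set $\{|x|\le x_0\}$ with $x_0$ fixed. This set has bounded
measure, and on it $|v|\le C|\chi_1\phi|$. By Lemma \ref{err},
\[
\|\omega^{-1/2}S(U)\|_q\le C\ve^4,\qquad
\|\omega^{-1/2}\ve\partial_\n U\|_{L^q(\partial\Omega)}\le C\ve^{2+1/q}.
\]
Apply H\"older's inequality on the right of \eqref{weak}, and the trace inequality to
$v^{q/2}$. This gives
\[
\|v^{q/2}\|_H^{2/q}\le C\bigl(\|\chi_1\phi\|_4+\|\omega^{-1/2}E\|_q+\theta\ve^{9/4}\bigr).
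\]
Since $m(\Omega)\le C/\ve$, we have $\|\omega^{-1/2}E\|_2\le C\ve^{-1/4}\|E\|_*$. The two
values of $q$ together yield
\begin{equation}\label{agmon}
\|\phi\|_*+\ve^{1/4}\|v\|_H\le C\bigl(\|\chi_1\phi\|_4+\|E\|_*+\theta\ve^{9/4}\bigr).
\end{equation}

\smallskip\noindent
\textbf{Step 2: passing to the strip.}
Regard $\chi_1\phi$ as a function on $\St$. For $\varphi\in H^1(\St)$,
\[
Q(\chi_1\phi,\varphi)=Q_\Omega(\phi,\chi_1\varphi)
+\int_\Omega\ve^2\nabla\chi_1\cdot(\phi\nabla\varphi-\varphi\nabla\phi)\,dm .
\]
The last integrand is supported where $|s|\ge r_0/2$. So the integral is bounded by
$Ce^{-r_0/(4\ve)}\|v\|_H\|\varphi\|_H$. By \eqref{weak}, Lemma \ref{err} and \eqref{sob},
\[
\bigl|Q_\Omega(\phi,\chi_1\varphi)-\theta\ell_\ve(\varphi)\bigr|
\le C\bigl(\|E\|_2+\theta\ve^{9/2}\bigr)\|\varphi\|_H .
\]
Since $\frac92-\frac{13}6>\frac94$, Proposition \ref{strip} gives
\[
\|\chi_1\phi\|_4\le C\bigl(\theta\ve^{9/4}+\ve^{-13/6}\|E\|_2
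+\ve^{-13/6}e^{-r_0/(4\ve)}\|v\|_H\bigr).
\]
Insert this in \eqref{agmon} and absorb the last term on the left.
\end{proof}

\section{Solving the Nonlinear Problem: Proof of Theorem \ref{main}}\label{s6}

Let $\bar\phi=\max\{-\ve,\min\{\phi,\ve\}\}$, and set
\[
N(\phi)=(U+\bar\phi)_+^p-U^p-V\bar\phi,\qquad \alpha=\min\{p-1,1\}.
\]
For $|z|\le1$ we have
\[
\bigl|(U+z)_+^{p-1}-U^{p-1}\bigr|\le C\min\bigl\{|z|^\alpha,\ |z|/U\bigr\}.
\]
The second bound follows from the mean value theorem if $|z|\le U/2$, and from the
boundedness of the left side otherwise. Together with \eqref{UV}, this gives
\[
|N(\phi_1)-N(\phi_2)|\le
C\min\Bigl\{\ve^\alpha,\ \ve^4+\frac{|\phi_1|+|\phi_2|}{\omega}\Bigr\}\,|\phi_1-\phi_2| .
\]
Let $\mathfrak D=\{\phi\in L^4(\Omega):\|\phi\|_*\le2C_0\ve^{9/4}\}$. By H\"older's
inequality, for $\phi_1,\phi_2\in\mathfrak D$,
\begin{align*}
\|N(\phi_1)-N(\phi_2)\|_*&\le C\ve^\alpha\|\phi_1-\phi_2\|_*,\\
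\|N(\phi_1)-N(\phi_2)\|_2&\le C\ve^{9/4}\|\phi_1-\phi_2\|_* .
\end{align*}

Let $\mathcal A(\phi)$ be the solution of \eqref{linP} with $\theta=1$ and $E=N(\phi)$.
Proposition \ref{lin} gives $\|\mathcal A(0)\|_*\le C_0\ve^{9/4}$. Applied with
$\theta=0$, it shows that $\mathcal A$ has Lipschitz constant at most
$C(\ve^\alpha+\ve^{1/12})$ on $\mathfrak D$. So for small $\ve$ the map $\mathcal A$ is a
contraction of $\mathfrak D$ into itself. Let $\phi$ be its fixed point.

Next we remove the truncation. In the stretched domain $\Omega/\ve$,
\[
|\Delta\phi|\le C|\phi|+C\ve^4\omega^{3/4},\qquad |\partial_\n\phi|\le C\ve^2\omega^{3/4},
\]
and $\omega$ varies by a bounded factor on each unit ball. Lebesgue measure on
$\Omega/\ve$ is $\ve^{-2}dm$. The local $L^4$--$L^\infty$ estimate for the Neumann problem
therefore gives
\begin{equation}\label{sup}
|\phi|\le C\bigl(\ve^{-1/2}\|\phi\|_*+\ve^2\bigr)\omega^{1/2}\le C\ve^{7/4}\omega^{1/2}.
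\end{equation}
Thus $\bar\phi=\phi$, and $u_\ve=U+\phi$ satisfies
\[
-\ve^2\Delta u_\ve+u_\ve=(u_\ve)_+^p\ \text{ in }\Omega,\qquad
\partial_\n u_\ve=0\ \text{ on }\partial\Omega .
\]
It is a classical solution by elliptic regularity, and it is not zero by \eqref{sup}. The
maximum principle and Hopf's lemma show that $u_\ve>0$. So $u_\ve$ solves \eqref{P}.

Finally we compare $|s|$ with $d$. Where $|s|\le r_0$, the number $|r|$ is the distance to
the extended surface, and $|Y-y|\le C|r|^3$. Hence $|r|\le d\le|r|+C|r|^3$, and so
\[
|x|-C\ve\le d/\ve\le|x|+C\ve+C\ve^2|x|^3 .
\]
This gives $|w(x)-w(d/\ve)|\le C\ve$ in that region. In the rest of $\Omega$, the distance
$d$ lies between two positive constants, and both $U$ and $w(d/\ve)$ are exponentially
small. Consequently, for some $c_0>0$,
\[
|U-w(d/\ve)|\le C\ve,\qquad \omega^{1/2}\le Ce^{-c_0d/\ve}\qquad\text{in }\Omega .
\]
Together with \eqref{UV} and \eqref{sup}, these prove both estimates of the theorem. \qed

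\appendix
\section{The Boundary Wave When $I\not\equiv0$}\label{app}

This appendix is not used in the proof. It explains why (A3) is more than a convenience.

Without (A3) we have $\partial_\n r=-Ir+O(r^2)$. The Neumann error of $w(r/\ve)$ then
begins with $-\ve Ixw'$. Since $\int xw'Z<0$, the resonant component is forced at order
$\ve$, instead of the order $\ve^3$ found in Lemma \ref{err}. Even granting the rest of our
linear theory, the bound on $\|e\|_X$ would become $\ve^{1/2}$. This is far too large for
Section \ref{s6}.

In the model problem at the boundary, a localized corrector cannot remove this forcing. Let
$\eta\ge0$ be the stretched distance to the boundary. Suppose that $\phi(x,\eta)$ is smooth,
decays in $x$, vanishes for $\eta\ge2/\ve$, and satisfies
\[
\phi_{\eta\eta}-\mathcal L\phi=R,\qquad \phi_\eta(x,0)=\ve Ixw'.
\]
Testing with $Z(x)\cos(\sqrt{\lambda_0}\,\eta)$ gives
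\[
\int_0^{2/\ve}\cos(\sqrt{\lambda_0}\,\eta)\int_\R RZ\,dx\,d\eta=-\ve I\int_\R xw'Z\,dx .
\]
So every such corrector leaves an error with
$\sup_\eta\|R(\cdot,\eta)\|_{L^2(\R)}\ge c|I|\ve^2$.

This bears on Section 4.2 of \cite{GY}; we use the notation of the arXiv version. The first
boundary term there contains a sine wave in the direction $Z$, of amplitude proportional to
$\ve I$, multiplied by a cut-off $\chi_0(\ve\eta)$. The resulting error of order $\ve^2$ is
to be cancelled by $\ve^2\phi_{22}$. The function $\phi_{22}$ is obtained by applying a
lemma from their Appendix A to a right-hand side $h_1$.

That lemma concerns solutions orthogonal to $Z$, and these can exist only if
$\int h_1Z\,dx=0$. However, $\int h_1Z\,dx$ contains the resonant cosine with a coefficient
of the form $I\,(\gamma_1\chi_0'+\gamma_2\chi_0)$. Here $\gamma_1\ne0$ and $\gamma_2$ are
independent of $\eta$. Where $I\ne0$, this coefficient does not vanish identically for any
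cut-off function. If the orthogonality is dropped, the resonance makes $\phi_{22}$ of size
$1/\ve$, and the second boundary term is as large as the first.

We therefore do not see how the error of order $\ve^4$ claimed in \cite{GY} is reached when
$I\not\equiv0$. We do not claim that their theorem is false in that case, and we know of no
other proof of it.

\end{document}
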